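\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Lie}[2]{\mathcal{L}_{#1} #2}
\newcommand{\amb}{\mathcal{O}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\Weyl}{\mathcal{W}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\TT}{\mathrm{TT}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Conformally degenerate flows]{Short-Time Existence for Some Conformally
Degenerate Geometric Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove short-time existence and uniqueness on closed manifolds for flows
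generated by natural tensors that are parabolic in the transverse traceless
directions and have a controlled dependence on the conformal factor. For such a
flow there may be no vector field that makes the DeTurck adjustment strongly
parabolic. We apply the theorem to the ambient obstruction flow without any
scalar curvature correction, and we determine which of the usual corrections
preserve solvability. We also treat the unmodified Bach flow in dimensions
$n\geq3$ and the gradient flow of the Weyl energy in dimensions $n\geq4$.
\end{abstract}

\maketitle

\section{Introduction}

Many of the tensors by which one would like to deform a metric have more
symmetry than diffeomorphism invariance, and the extra symmetry destroys
parabolicity. In this article we prove an existence and uniqueness theorem that
allows a degeneracy in the conformal direction. We consider
\begin{equation}\tag{$\ast$}\label{flow}
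\left\{\begin{aligned}\partial_t g&=T(g)\\ g(0)&=h\end{aligned}\right.
\end{equation}
on a closed manifold, where $T$ is a natural symmetric two-tensor of order $2m$.
Bahuaud and Helliwell \cite[Theorem A]{BH11} solved \eqref{flow} for polynomial
$T$, assuming that some vector field $W$ gives $T+\Lie{W}{g}$ a strongly
elliptic linearization. This assumption fails for every conformally invariant
tensor.

Our hypotheses are defined precisely in Section \ref{background}. Briefly, write
$g=e^{2u}\gamma$, where $\gamma$ has the volume form of $h$. The \emph{conformal
order} of $T$ is the number of derivatives of $u$ that remain in $T$ after a Lie
derivative of $g$ is subtracted. The \emph{reduced symbol} is the principal
symbol of the linearization of $T$ at $h$, taken modulo diffeomorphism
directions, and the \emph{transverse traceless symbol} is its compression to
transverse traceless tensors. A symbol is \emph{stable} if its eigenvalues have
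negative real part. Finally, $\Theta(g)$ is the first variation of the scalar
curvature $S$ in the direction $T(g)$.

\begin{main}\label{mainthm}
Let $(M,h)$ be a smooth closed Riemannian manifold of dimension $n\geq2$ and let
$T$ be a natural symmetric two-tensor of order $2m$. Suppose that
\begin{enumerate}
\item[(a)] the reduced symbol at $h$ is stable,
\end{enumerate}
or that the transverse traceless symbol at $h$ is stable and one of the
following holds:
\begin{enumerate}
\item[(b)] $T$ has conformal order at most one;
\item[(c)] $T$ has conformal order at most $2k$, where $1\leq k<m$, and its
conformal symbol of order $2k$ at $h$ is negative;
\item[(d)] $m\geq2$, and $T(e^{2u}\gamma)$ and $\Theta(e^{2u}\gamma)$ involve at
most $2m$ derivatives of $\gamma$ and two derivatives of $u$.
\end{enumerate}
Then \eqref{flow} has a unique smooth short-time solution.
\end{main}

Uniqueness means that any two smooth solutions agree for a short time. When the
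hypotheses hold at every metric, it follows that they agree for as long as both
exist. Case (a) contains the theorem of \cite{BH11}. The main point is cases
(b)--(d), in which no choice of $W$ makes $T+\Lie{W}{g}$ elliptic of order $2m$.

The first application is to the ambient obstruction tensor $\amb_n$ of Fefferman
and Graham.

\begin{main}\label{ambthm}
Let $n\geq4$ be even, let $1\leq k\leq n/2$ and let $\mu\in\bR$. If $\mu\geq0$,
then for every smooth metric $h$ on a closed $n$-manifold there is a unique
smooth short-time solution to
\begin{equation}\tag{$\ast\ast$}\label{ambflow}
\left\{\begin{aligned}
\partial_t g&=\amb_n+\mu(-1)^k(\Delta^{k-1}S)\,g\\ g(0)&=h.
\end{aligned}\right.
\end{equation}
In particular this holds for the pure flow $\partial_tg=\amb_n$. If $\mu<0$,
there are smooth metrics on the $n$-torus from which no smooth solution starts.
\end{main}

The case $\mu>0$, $k=n/2$ is due to Bahuaud and Helliwell \cite{BH11,BH15}. It
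was extended to manifolds of bounded geometry in \cite{BGIM}, and related fourth
order flows were treated by Bour \cite{Bour}. Chen, Lu and Qing \cite{CLQ}
replaced the correction to the Bach tensor by a nonlocal pressure term.
Kotschwar \cite{Kot} records that short-time existence was not known for the
pure flow, and we know of no later proof.

The second application concerns the Bach tensor $B$ and the Weyl tensor $\Weyl$.
Let $\sE_q(g)=\int_M|\Weyl|^q\,dv_g$.

\begin{main}\label{weylthm}
Let $(M,h)$ be a smooth closed Riemannian $n$-manifold. Each of the following
flows has a unique smooth short-time solution with $g(0)=h$:
\begin{enumerate}
\item $\partial_tg=B$, for $n\geq3$;
\item $\partial_tg=-\grad\sE_2$, for $n\geq4$;
\item $\partial_tg=-\grad\sE_q$, for $n\geq4$ and $q>1$, provided the Weyl
tensor of $h$ vanishes nowhere.
\end{enumerate}
\end{main}

The closest earlier result for a degenerate flow is that of Catino and
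Mantegazza \cite{CM}, who recently solved the second order Schouten flow. They
adjoin the scalar curvature as a new unknown and appeal to the
parabolic-hyperbolic theory of Vol'pert and Khudyaev \cite{VK}. Their theorem is
the instance $T=-2P$ of case (b), where $P$ is the Schouten tensor, and we borrow
their auxiliary unknown in case (d). The use of the Nash--Moser theorem for a
weakly parabolic flow goes back to Hamilton \cite{Ham3}. Our linear theory adapts
the pseudodifferential decoupling of mixed order systems found in
\cite{Koz,DSS}, and our uniqueness argument follows the scheme of \cite{BH15}.

Section \ref{background} fixes notation and defines the symbols in Theorem
\ref{mainthm}. In Section \ref{graded} we solve a class of nonlinear systems
whose unknowns are differentiated different numbers of times, and whose last
unknown may enjoy no smoothing at all. In Section \ref{proofA} we put
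\eqref{flow} into this form and prove Theorem \ref{mainthm}. Theorems
\ref{ambthm} and \ref{weylthm} are deduced in Section \ref{applications}.

\section{Background}\label{background}

The initial metric $h$ also serves as background metric, and we use it to
identify vectors with covectors. We write $\Sigma^2$ for the symmetric
two-tensors and $\Sigma^2_0$ for those that are trace free with respect to $h$.
Our Laplacian is $\Delta=\tr\nabla^2$, and a prime denotes linearization. The
symbol $\sigma_d(L)(x,\xi)$ of an operator of order at most $d$ is obtained from
its terms of order $d$ by replacing $\partial$ with $i\xi$. It is \emph{stable}
if its eigenvalues have negative real part for all $x$ and all $\xi\neq0$.

\subsection{Natural Tensors and the DeTurck Trick}

By a \emph{natural tensor of order $2m$}, $m\geq1$, we mean a smooth function
$T(g)$ of the $2m$-jet of $g$ such that $T(f^*g)=f^*T(g)$ for all
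diffeomorphisms $f$. It need not be polynomial, and it need only be defined on an
invariant open set of jets containing those of $h$.

If $\theta_t$ is a family of diffeomorphisms with $\partial_t\theta=Z\circ\theta$
and $\hat g(t)$ is a family of metrics, then
$\partial_t(\theta^*\hat g)=\theta^*(\partial_t\hat g+\Lie{Z}{\hat g})$. Hence
\begin{equation}\label{deturck}
\theta^*\hat g\ \text{ solves }\ \partial_tg=T(g)
\quad\Longleftrightarrow\quad
\partial_t\hat g=T(\hat g)-\Lie{Z}{\hat g}.
\end{equation}
This is the basis of the DeTurck trick \cite{DeT}.

\subsection{The Symbols}\label{symbols}

Fix $x$ and $\xi\neq0$, and put $\sigma=\sigma_{2m}(T'_h)$. The operator
$KX=\Lie{X}{h}$ has the injective symbol
$\sigma_1(K)\eta=i(\xi\otimes\eta+\eta\otimes\xi)$. Let
\[
N=\{\xi\otimes\eta+\eta\otimes\xi\},\qquad
\TT=\{v\in\Sigma^2:\tr v=0,\ v(\xi,\cdot)=0\}=(N\oplus\bR h)^\perp .
\]
Naturality gives $T'_h(KX)=\Lie{X}{T(h)}$, which has order one in $X$, so
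$\sigma(N)=0$. The \emph{reduced symbol} is the map induced by $\sigma$ on
$\Sigma^2/N$. The \emph{transverse traceless symbol} is $\sigma|_{\TT}$ followed
by orthogonal projection onto $\TT$.

If the linearization of $T+\Lie{W}{g}$ at $h$ has order $2m$, its symbol differs
from $\sigma$ by a map into $N$. It therefore preserves $N$ and induces the
reduced symbol on the quotient. Thus the strong ellipticity assumed in
\cite{BH11} implies (a).

Every metric is uniquely $g=e^{2u}\gamma$ with $dv_\gamma=dv_h$, and $\gamma$ and
$u$ are pointwise functions of $g$. Let $1\leq r<2m$. We say that $T$ has
\emph{conformal order at most $r$} if there is a vector field $Y(\gamma,u)$,
given by a differential operator of order at most $2m-1$, such that
\begin{equation}\label{conforder}
T(e^{2u}\gamma)-\Lie{Y(\gamma,u)}{(e^{2u}\gamma)}
\end{equation}
involves at most $r$ derivatives of $u$. Linearizing in $u$ shows that in this
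case $\sigma(h)\in N$. The transverse traceless symbol is then the map induced by
$\sigma$ on $\Sigma^2/(N\oplus\bR h)$. If it is invertible, $\sigma(\TT)$ is a
complement to $N\oplus\bR h$, and so
\[
\Sigma^2=\bigl(N+\sigma(\Sigma^2)\bigr)\oplus\bR h .
\]
Suppose also that $r=2k$, and let $c(x,\xi)\in\Sigma^2$ be the symbol of order
$2k$ of the linearization of \eqref{conforder} in $u$ at $(h,0)$. The
\emph{conformal symbol} is the unique number $\nu(x,\xi)$ with
\begin{equation}\label{confsymbol}
c-2\nu h\in N+\sigma(\Sigma^2).
\end{equation}
A different choice of $Y$ changes $c$ by an element of $N$, and so does not
affect $\nu$.

\subsection{Curvature and the Ambient Obstruction Tensor}

Recall that
\begin{equation}\label{Sprime}
S'_gv=-\Delta\tr v+\dv\dv v-\langle Ric,v\rangle,\qquad
S'_g(zg)=-(n-1)\Delta z-Sz .
\end{equation}
By definition $\Theta(g)=S'_g(T(g))$. Also $Ric'_gv=-\frac12\Delta v$, up to
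terms of order zero and derivatives of $\dv v$ and $\tr v$. For $n\geq3$ the
Schouten tensor is $P=\frac1{n-2}\bigl(Ric-\frac{S}{2(n-1)}g\bigr)$.

Let $n=2m\geq4$. The ambient obstruction tensor \cite{FG,GH} is a natural tensor
of order $n$. It is trace free and divergence free, vanishes for flat metrics,
and satisfies
\begin{gather}
\amb_n(e^{2u}g)=e^{(2-n)u}\amb_n(g),\label{ambconf}\\
\amb_n=\frac{1}{(-2)^{m-2}(m-2)!}
\Bigl(\Delta^{m-1}P-\frac{1}{2(n-1)}\Delta^{m-2}\nabla^2S\Bigr)
+\text{lower order terms}.\notag
\end{gather}
Consequently
\begin{equation}\label{amblin}
(\amb_n)'_g\,v=(-1)^{m-1}a_n\Delta^mv+D_0v+D_1\dv v+D_2\tr v,
\qquad a_n=\frac{1}{2^{m-1}(m-2)!\,(n-2)},
\end{equation}
where $D_0,D_1,D_2$ are linear differential operators of orders at most $n-1$,
$n-1$ and $n$.

\section{Graded parabolic systems}\label{graded}

Let $E=E_1\oplus\dots\oplus E_p$ be a real vector bundle over $M$, with a metric
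and a connection on each summand. Fix integers $d_1>\dots>d_p\geq1$. We consider
linear differential operators $L=(L_{ij})$ on $E$, with real coefficients, such
that $L_{ij}$ has order at most $d_j$. Put $a_{ij}=\sigma_{d_j}(L_{ij})$. The
\emph{pivots} of the block matrix $a$ are $b_1=a_{11}$ and
\[
b_i=a_{ii}-(a_{ij})_{j<i}\,\bigl((a_{jl})_{j,l<i}\bigr)^{-1}(a_{li})_{l<i}.
\]
We call $L$ \emph{graded parabolic} if, for each $i$, either
\begin{itemize}
\item $d_i$ is even and $b_i$ is stable, or
\item $i=p$, $d_p=1$, and $E_p$ is the trivial line bundle.
\end{itemize}
This is an open condition on the coefficients. The second alternative puts no
condition on $b_p$. In that case the first $p-1$ columns of $a$ are real and the
last is purely imaginary, so $b_p$ is automatically a purely imaginary scalar.

We shall prove the following.

\begin{thm}\label{pde}
Let $F(t,U)$ be a nonlinear differential operator on $E$, depending smoothly on
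$t\geq0$, that involves at most $d_j$ derivatives of the component $U_j$. Let
$U_0$ be a smooth section such that $F$ is defined near the jets of $U_0$ and the
linearization of $F(0,\cdot)$ at $U_0$ is graded parabolic. Then
\[
\partial_tU=F(t,U),\qquad U(0)=U_0
\]
has a unique smooth short-time solution.
\end{thm}

We use the standard calculus of classical pseudodifferential operators on $M$,
including G{\aa}rding's inequality \cite{Tay}, with a fixed quantization. Let
$\Lambda=(1-\Delta)^{1/2}$, and let $\|\cdot\|_{(s)}$ be the norm of
$L^2([0,\tau];H^s(M))$.

\subsection{A Single Block}

\begin{lemma}\label{block}
Let $A(t)$, $0\leq t\leq\tau$, be a smooth family of pseudodifferential operators
of order $d$. Assume either that $d\geq2$ and the principal symbol is stable, or
that $d=1$ and the principal symbol is a purely imaginary scalar. Let $s\in\bR$.
For $\lambda\geq\lambda_0$ and $f\in L^2H^s$, the problem
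$(\partial_t+\lambda-A)y=f$, $y(0)=0$ has a unique solution $y=Gf$, and
\begin{equation}\label{small}
\|Gf\|_{(s+d-1)}\leq C\lambda^{-1/d}\|f\|_{(s)} .
\end{equation}
In the stable case we also have
\begin{equation}\label{maxreg}
\|Gf\|_{(s+d)}\leq C\|f\|_{(s)} .
\end{equation}
The constants $C,\lambda_0$ depend only on $s$, on finitely many seminorms of $A$
and $\partial_tA$, and, in the stable case, on a negative upper bound for the
real parts of the eigenvalues on $|\xi|=1$.
\end{lemma}

\begin{proof}
If $d=1$, then $\Lambda^sA\Lambda^{-s}$ plus its adjoint is bounded on $L^2$.
Hence
\[
\frac{d}{dt}\|y\|_{H^s}^2+(2\lambda-C)\|y\|^2_{H^s}\leq2\|f\|_{H^s}\|y\|_{H^s},
\]
which integrates to \eqref{small}.

In the stable case let $b$ be the principal symbol. On $|\xi|=1$ put
$\pi=\int_0^\infty e^{rb^*}e^{rb}\,dr$, so that $\pi>0$ and $\pi b+b^*\pi=-I$.
Let $\Pi(t)$ be a self-adjoint operator of order zero with principal symbol
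$\pi$. After adding a multiple of $\Lambda^{-1}$ we may assume $\Pi\geq c>0$. For
$z=\Lambda^{s+d/2}y$, G{\aa}rding's inequality gives
\[
\frac{d}{dt}\langle\Pi z,z\rangle+c\|y\|^2_{H^{s+d}}
+(c\lambda-C)\|y\|^2_{H^{s+d/2}}\leq C\|f\|_{H^s}\|y\|_{H^{s+d}} .
\]
Integrating, $\|y\|_{(s+d)}+\lambda^{1/2}\|y\|_{(s+d/2)}\leq C\|f\|_{(s)}$. This
contains \eqref{maxreg}, and interpolation gives \eqref{small}.

These a priori estimates, used with $s$ very negative, imply uniqueness. They
also hold for the adjoint equation run backward in time, so existence follows by
the usual duality argument.
\end{proof}

\subsection{Linear Systems}

Let $\sF$ be the space of smooth sections of $E$ over $M\times[0,\tau]$ that
vanish to infinite order at $t=0$. Let $Z_0=\partial_t$, and let $Z_1,Z_2,\dots$
be covariant derivatives along finitely many vector fields spanning $TM$. For
$V\in\sF$ and an integer $J\geq0$ define
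\[
\|V\|_J=\sum_{|I|\leq J}\|Z^IV\|_{(0)},\qquad
[V]_J=\sum_{|I|\leq J}\sum_{j=1}^p\|Z^IV_j\|_{(d_j-1)} .
\]
Write $\sK V=(\nabla^lV_j)_{l\leq d_j,\,j\leq p}$, so that $LV=\alpha\cdot\sK V$
for a coefficient tensor $\alpha(x,t)$. Note that
\begin{equation}\label{KV}
\|V\|_J\leq[V]_J,\qquad \|\sK V\|_{J-1}\leq C_J[V]_J .
\end{equation}

\begin{prop}\label{linear}
Let $L^0(t)$ have smooth coefficients $\alpha^0$ and be graded parabolic for
$0\leq t\leq\tau$. There are $J_0\geq1$ and $\delta>0$ with the following
property. If $L$ has smooth coefficients with
$|\alpha-\alpha^0|_{C^{J_0}}<\delta$, then for each $f\in\sF$ there is a unique
$V\in\sF$ with $(\partial_t-L)V=f$. Moreover, for all $J\geq1$,
\begin{equation}\label{tame}
\|V\|_J\leq C_J\bigl(\|f\|_J+|\alpha|_{C^J}\|f\|_1\bigr),
\end{equation}
with $C_J$ independent of $\alpha$ and $f$.
\end{prop}

\begin{proof}
Take $\delta$ so small that all such $L$ are uniformly graded parabolic. After
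multiplying $V$ and $f$ by $e^{-\lambda t}$, we may study
\begin{equation}\label{lambdaeq}
(\partial_t+\lambda-L)V=f
\end{equation}
for any convenient $\lambda\geq1$.

\emph{Step 1: triangular form.} Block Gaussian elimination gives $a=\ell\upsilon$,
where $\ell$ is lower triangular with identity diagonal and $\upsilon$ is upper
triangular with diagonal $b_1,\dots,b_p$. The factorization is unique, and the
$j$th column of $a$ is homogeneous of degree $d_j$. Hence $\ell$ is homogeneous
of degree zero. Let $Q(t)$ be a lower triangular matrix of operators of order
zero, with identity diagonal and principal symbol $\ell^{-1}$. Since $Q-I$ is
nilpotent, $Q$ has an exact inverse of the same form. For $y=QV$, equation
\eqref{lambdaeq} becomes
\[
(\partial_t+\lambda-A)y=Qf,\qquad A=QLQ^{-1}+(\partial_tQ)Q^{-1}.
\]
The entry $(QL)_{ij}$ has order at most $d_j$, with symbol $\upsilon_{ij}$. Also
\[
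(QLQ^{-1})_{ij}=(QL)_{ij}+\sum_{l>j}(QL)_{il}(Q^{-1})_{lj},
\]
and the sum has order at most $d_j-1$. Thus $A_{ii}$ has principal symbol $b_i$,
while $A_{ij}$ has order at most $d_j$ for $j>i$ and at most $d_j-1$ for $j<i$.
Because the $d_j$ decrease, $Q$ and $Q^{-1}$ are bounded on
$X_s=\bigoplus_jL^2H^{s+d_j-1}$.

\emph{Step 2: solvability.} Let $G_i$ be the solution operator of Lemma
\ref{block} for $A_{ii}$. Our problem, with zero initial data, is equivalent to
\begin{equation}\label{fixed}
y_i=G_i(Qf)_i+\sum_{j\neq i}G_iA_{ij}y_j .
\end{equation}
Consider $G_iA_{ij}$ as a map from $L^2H^{s+d_j-1}$ to $L^2H^{s+d_i-1}$. If
$j<i$, its norm is at most $C\lambda^{-1/d_1}$, by \eqref{small}. If $j>i$, then
$i<p$, so $b_i$ is stable, and the norm is at most $C$ by \eqref{maxreg} with
$s-1$ in place of $s$. Give $X_s$ the norm $\sum_iR^i\|y_i\|_{(s+d_i-1)}$. This
multiplies the bound for $G_iA_{ij}$ by $R^{i-j}$. Choosing first $R$ and then
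$\lambda$ large, we make the sum in \eqref{fixed} an operator of norm at most
$1/2$. So \eqref{fixed} has a unique solution in $X_s$, of norm at most
$C\lambda^{-1/d_1}\|f\|_{(s)}$.

Undoing the factor $e^{-\lambda t}$ and using uniqueness in $X_0$, we see that
the solution of $(\partial_t-L)V=f$, $V(0)=0$ is real and lies in $X_s$ for every
$s$. The equation then shows that $V$ is smooth and vanishes to infinite order at
$t=0$. Taking $s=0$ gives
\begin{equation}\label{base}
[V]_0\leq C\lambda^{-1/d_1}\|(\partial_t+\lambda-L)V\|_0
\qquad(V\in\sF,\ \lambda\geq\lambda_0).
\end{equation}
The constants here involve only finitely many seminorms of the symbols above, and
hence only finitely many derivatives of $\alpha$. We fix $J_0$ so that $C$ and
$\lambda_0$ are independent of $\alpha$.

\emph{Step 3: the tame estimate.} Let $V\in\sF$ solve \eqref{lambdaeq} and let
$|I|\leq J$. Leibniz's rule gives
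\[
\|[Z^I,L]V\|_0\leq C_J\sum_{l=1}^J|\alpha|_{C^l}\|\sK V\|_{J-l}
\leq C_J\bigl(|\alpha|_{C^1}\|\sK V\|_{J-1}+|\alpha|_{C^J}\|\sK V\|_0\bigr).
\]
For the second inequality we interpolated $|\alpha|_{C^l}$ between $C^1$ and
$C^J$, and $\|\sK V\|_{J-l}$ between the indices $J-1$ and $0$. Now apply
\eqref{base} to $Z^IV\in\sF$, sum over $I$, and use \eqref{KV}:
\[
[V]_J\leq C_J\lambda^{-1/d_1}\bigl(\|f\|_J+[V]_J+|\alpha|_{C^J}[V]_1\bigr).
\]
For $J=1$ this gives $[V]_1\leq\|f\|_1$ for all large $\lambda$. For general $J$
we absorb $[V]_J$ by taking $\lambda$ large, depending on $J$ but not on
$\alpha$. Removing the factor $e^{-\lambda t}$ changes only $C_J$, and
\eqref{tame} follows.
\end{proof}

\subsection{Nonlinear Systems}

We use the Nash--Moser theorem in the following form
\cite[Theorems II.3.1.1 and III.1.1.1]{HamNM}. Let $\Phi$ be a smooth tame map
from an open subset of a tame Fr\'echet space to a tame Fr\'echet space. Suppose
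that $\Phi'_V$ is bijective for every $V$, and that
$(V,f)\mapsto(\Phi'_V)^{-1}f$ is continuous and satisfies tame estimates. Then
$\Phi$ is locally invertible.

The smooth sections over $M\times[0,\tau]$ form a tame space, as do those
vanishing to infinite order at both ends \cite[II.1.3]{HamNM}. A partition of
unity in $t$ exhibits $\sF$ as a tame direct summand of the product of these two
spaces, so $\sF$ is tame. Its Sobolev and $C^J$ gradings are tamely equivalent.

\begin{proof}[Proof of Theorem \ref{pde}]
The equation determines the Taylor series in $t$ of a solution at $t=0$. By
Borel's lemma there is a smooth $U^*$ with this series, and then
$e=\partial_tU^*-F(t,U^*)$ vanishes to infinite order at $t=0$. Choose $\tau$ so
that the linearization $L^0(t)$ of $F$ at $U^*$ is graded parabolic on
$[0,\tau]$. On a small $C^{J_0+d_1}$ neighborhood of $0$ in $\sF$ define
\[
\Phi(V)=\partial_t(U^*+V)-F(t,U^*+V)\in\sF .
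\]
This is a differential operator, hence a smooth tame map \cite[II.2.2]{HamNM}.
Its derivative is $\partial_t-L_V$, where the coefficients of $L_V$ satisfy
$|\alpha|_{C^J}\leq C_J(1+|V|_{C^{J+d_1}})$. By Proposition \ref{linear},
$\Phi'_V$ is bijective and its inverse satisfies tame estimates. Continuity of
the inverse follows from these estimates and the identity
\[
(\Phi'_V)^{-1}-(\Phi'_{\tilde V})^{-1}
=(\Phi'_V)^{-1}(L_V-L_{\tilde V})(\Phi'_{\tilde V})^{-1}.
\]
So the image of $\Phi$ contains a neighborhood of $\Phi(0)=e$. Extend $e$ by zero
to $t<0$ and put $e_\varepsilon(t)=e(t-\varepsilon)$. Then $e_\varepsilon\to e$
in $\sF$ as $\varepsilon\downarrow0$, so $\Phi(V)=e_\varepsilon$ for some
$\varepsilon>0$ and some $V$. The section $U^*+V$ solves our problem on
$[0,\varepsilon]$.

If $U$ and $\tilde U$ are two solutions, then $V=U-\tilde U$ vanishes to infinite
order at $t=0$. For small $t$ it satisfies $\partial_tV=LV$, where
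$L=\int_0^1F'(t,\tilde U+rV)\,dr$. This operator is graded parabolic at $t=0$,
hence for small $t$, and Proposition \ref{linear} gives $V=0$ there.
\end{proof}

\section{The Main Theorem}\label{proofA}

We now prove Theorem \ref{mainthm}, in three parts. First we choose a vector
field $W$ that makes the diffeomorphism directions stable, without attempting to
repair the conformal direction. Next we solve the adjusted flow
\begin{equation}\label{adjusted}
\left\{\begin{aligned}
\partial_tg&=\sT(g):=T(g)+\Lie{W(g)}{g}\\ g(0)&=h
\end{aligned}\right.
\end{equation}
by means of Theorem \ref{pde}. Finally we transfer existence and uniqueness to
\eqref{flow}.

\subsection{Conditioning the Adjusted Flow}

In cases (b) and (c) let $Y$ be as in \eqref{conforder}, with $r=1$ and $r=2k$
respectively. In cases (a) and (d) let $Y=0$, and in case (d) let $r=2$. For a
constant $\kappa>0$ put
\[
W=\kappa W_0-Y,\qquad W_0=(-1)^{m-1}\Delta_h^{m-1}\dv_h\gamma .
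\]
Then $W$ has order at most $2m-1$ in $g$. Since $W_0$ does not involve $u$, the
tensor
\[
\Lie{W_0}{g}=e^{2u}\bigl(\Lie{W_0}{\gamma}+2\,du(W_0)\,\gamma\bigr)
\]
involves only one derivative of $u$. So in cases (b)--(d), $\sT$ involves at most
$2m$ derivatives of $\gamma$ and at most $r$ derivatives of $u$. The symbol of
$\sT'_h$ is
\[
\hat\sigma=\sigma+\sigma_1(K)\,\sigma_{2m-1}(W'_h).
\]
It preserves $N$ and agrees with $\sigma$ modulo $N$.

\begin{lemma}\label{gauge}
For $\kappa$ large, the symbol of the operator $W'_h\circ K$ is stable, and so is
$\hat\sigma|_N$.
\end{lemma}

\begin{proof}
The linearization of $g\mapsto\gamma$ at $h$ is the projection onto $\Sigma^2_0$.
Hence
\[
\sigma_{2m}\bigl((W_0)'_h\circ K\bigr)\eta
=-|\xi|^{2m-2}\Bigl(|\xi|^2\eta+\bigl(1-\tfrac2n\bigr)\langle\xi,\eta\rangle\xi\Bigr).
\]
This map is symmetric and at most $-|\xi|^{2m}$, while the contribution of $Y$ is
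bounded by $C|\xi|^{2m}$ independently of $\kappa$. The first claim follows.
Since $\sigma(N)=0$, the map $\sigma_1(K)$ conjugates $\sigma_{2m}(W'_h\circ K)$
to $\hat\sigma|_N$.
\end{proof}

Fix such a $\kappa$. In cases (b)--(d) we use as unknowns the function $u$ and
the section $w$ of $\Sigma^2_0$ defined by $\gamma=h\exp(h^{-1}w)$. The map
$(w,u)\mapsto g$ is a fiberwise diffeomorphism onto the positive definite
tensors, and its derivative at $(0,0)$ is $(v,\varphi)\mapsto v+2\varphi h$.
Multiplying \eqref{adjusted} by the inverse of the derivative gives an equivalent
system for $(w,u)$, to which we assign the orders $d_1=2m$ and $d_2=r$.

\begin{lemma}\label{pivots}
In cases \textup{(b)--(d)}, the first pivot of this system at $(0,0)$ is stable.
If $r$ is even, the second pivot is the conformal symbol $\nu$.
\end{lemma}

\begin{proof}
As $\sT$ has order $r<2m$ in $u$, we have $\hat\sigma(h)=0$. The block $a_{11}$
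is $\hat\sigma|_{\Sigma^2_0}$ followed by the trace-free projection, which is the
map induced by $\hat\sigma$ on $\Sigma^2/\bR h$. On the invariant subspace
$(N\oplus\bR h)/\bR h\cong N$ it is $\hat\sigma|_N$. On the quotient
$\Sigma^2/(N\oplus\bR h)$ it is the transverse traceless symbol. Both are stable,
so $a_{11}$ is stable.

If $r\geq2$, the term $\kappa\Lie{W_0}{g}$ does not contribute to the second
column of $a$, so this column corresponds to the tensor $c$ of Section
\ref{symbols}. By the definition of $b_2$,
\[
\begin{pmatrix}a_{12}\\ a_{22}\end{pmatrix}-\begin{pmatrix}0\\ b_2\end{pmatrix}
=\begin{pmatrix}a_{11}\\ a_{21}\end{pmatrix}a_{11}^{-1}a_{12}.
\]
That is, $c-2b_2h\in\hat\sigma(\Sigma^2_0)\subset N+\sigma(\Sigma^2)$. Comparing
with \eqref{confsymbol} gives $b_2=\nu$.
\end{proof}

\subsection{Solving the Adjusted Flow}

\begin{prop}\label{adjprop}
In each of the cases \textup{(a)--(d)}, the flow \eqref{adjusted} has a unique
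smooth short-time solution.
\end{prop}

\begin{proof}
In case (a), $\hat\sigma$ is stable on $N$ and on $\Sigma^2/N$, so Theorem
\ref{pde} applies with $p=1$. In cases (b) and (c), Lemma \ref{pivots} shows that
the system for $(w,u)$ is graded parabolic, and Theorem \ref{pde} applies with
$p=2$.

In case (d) we follow \cite{CM} in adding a scalar unknown $\rho$ that will turn
out to be the scalar curvature. For a constant $\beta>0$ consider
\begin{equation}\label{extended}
\left\{\begin{aligned}
\partial_tg&=\sT(g)+\beta\bigl(\rho-S(g)\bigr)g, & g(0)&=h,\\
\partial_t\rho&=\Theta(g)+d\rho(W), & \rho(0)&=S(h).
\end{aligned}\right.
\end{equation}
By hypothesis (d), and because $W=\kappa W_0$, this is a system for $(w,u,\rho)$
with orders $2m>2>1$. The new term in the first equation has order $2<2m$ in $w$,
so it does not change $a_{11}$ or $a_{21}$. By \eqref{Sprime} it replaces $c$ by
$c-2\beta(n-1)|\xi|^2h$. The first pivot is therefore stable, and the second is
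$\nu-\beta(n-1)|\xi|^2$, which is negative for large $\beta$. Nothing is required
of the third. Hence \eqref{extended} has a unique smooth short-time solution.

Let $z=S(g)-\rho$. Using \eqref{Sprime} and $S'_g(\Lie{W}{g})=dS(W)$, we find
\[
\partial_tz=\Theta+dS(W)-\beta S'_g(zg)-\Theta-d\rho(W)
=\beta(n-1)\Delta z+dz(W)+\beta Sz .
\]
Since $z(0)=0$, the maximum principle gives $z=0$, and so $g$ solves
\eqref{adjusted}. Conversely, any solution $g$ of \eqref{adjusted} gives a
solution $(g,S(g))$ of \eqref{extended}. This proves uniqueness.
\end{proof}

\subsection{Returning to the Original Flow}

Let $\hat g$ solve \eqref{adjusted}, and let $\theta_t$ be the flow of
$-W(\hat g(t))$ with $\theta_0=\mathrm{id}$. By \eqref{deturck}, $\theta^*\hat g$
is a smooth solution of \eqref{flow}.

Now let $g$ be any smooth solution of \eqref{flow}. We look for diffeomorphisms
$\psi_t$ with
\begin{equation}\label{mapflow}
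\partial_t\psi=-W\bigl(\psi_*g(t)\bigr)\circ\psi,\qquad\psi_0=\mathrm{id}.
\end{equation}
The $(2m-1)$-jet of $\psi_*g$ at $\psi(x)$ is a smooth function of the $2m$-jet
of $\psi$ and the $(2m-1)$-jet of $g$ at $x$. Writing $\psi(x)=\exp^h_xX(x)$
therefore turns \eqref{mapflow} into a system $\partial_tX=F(t,X)$ of order $2m$,
with $X(0)=0$. The linearization of $X\mapsto\psi_*h$ at $0$ is $-K$, so the
linearization of $F(0,\cdot)$ at $0$ is $W'_h\circ K$ plus a term of order zero.
Its symbol is stable by Lemma \ref{gauge}. Theorem \ref{pde} gives a smooth
short-time solution, and $\psi_t$ is a diffeomorphism for small $t$.

By \eqref{deturck}, $\psi_*g$ solves \eqref{adjusted}, so $\psi_*g=\hat g$ for a
short time by Proposition \ref{adjprop}. Then \eqref{mapflow} is the ordinary
differential equation that defines $\theta$. Hence $\psi=\theta$ and
$g=\theta^*\hat g$ for a short time. This completes the proof of Theorem
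\ref{mainthm}. \qed

\section{Applications}\label{applications}

It remains to verify the hypotheses of Theorem \ref{mainthm} for the flows in the
introduction, and to prove the nonexistence statement in Theorem \ref{ambthm}.

\subsection{The Obstruction Flow}

\begin{proof}[Proof of Theorem \ref{ambthm}]
Let $n=2m$, let $f=\mu(-1)^k\Delta^{k-1}S$, and let $T=\amb_n+fg$. The symbol of
$S'_h$ vanishes on $\TT$. So by \eqref{amblin}, $\sigma$ acts on $\TT$ as
multiplication by $-a_n|\xi|^n$, and the transverse traceless symbol is stable.

If $\mu=0$, then by \eqref{ambconf} $T(e^{2u}\gamma)$ involves no derivatives of
$u$, and case (b) applies.

If $\mu>0$, then $T(e^{2u}\gamma)$ has order $2k$ in $u$. By \eqref{Sprime} the
corresponding symbol is $-2\mu(n-1)|\xi|^{2k}h$. For $k<m$ this gives
$\nu=-\mu(n-1)|\xi|^{2k}$, and case (c) applies. For $k=m$ it gives
$\sigma(h)=-\mu(n-1)|\xi|^nh$, and case (a) applies.

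Now let $\mu<0$. Let $g_0$ be the flat metric on $\bR^n/\mathbb{Z}^n$, and let
$h=e^{2u_0}g_0$ with $u_0$ smooth. Suppose that \eqref{ambflow} has a smooth
solution on $[0,\tau]$, $\tau>0$. We show that $u_0$ is real analytic, which
proves the theorem.

By \eqref{ambconf}, $(\amb_n)'_g(fg)=(1-m)f\amb_n$. Since $v=\amb_n(g(t))$ is
trace free and divergence free, \eqref{amblin} gives
\[
\partial_tv=(-1)^{m-1}a_n\Delta^mv+D_0v+(1-m)fv .
\]
This is a linear parabolic system with $v(0)=0$, so $v=0$. Hence
$\partial_tg=fg$, and $g=e^{2u}g_0$ with
\[
\partial_tu=\tfrac12f=\mu(n-1)(-1)^{k+1}e^{-2ku}\Delta_{g_0}^ku
+\text{lower order terms}.
\]
As $\mu<0$, the function $\tilde u(x,t)=u(x,\tau-t)$ solves a forward parabolic
equation $\partial_t\tilde u=H(\tilde u)$. Here $H$ is translation invariant, and
polynomial in $e^{-2\tilde u}$ and the derivatives of $\tilde u$.

We finish with Angenent's parameter trick \cite{Ang}. For $\eta\in\bR^n$ the
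function $z_\eta(x,t)=\tilde u(x+t\eta,t)$ is a zero of the map
\[
(\eta,z)\longmapsto
\bigl(\partial_tz-H(z)-\eta\cdot\nabla z,\ z(0)-\tilde u(0)\bigr).
\]
This map is analytic from $\bR^n\times C^{2k+\alpha,1+\alpha/2k}$ to
$C^{\alpha,\alpha/2k}\times C^{2k+\alpha}$, for $0<\alpha<1$. By linear Schauder
theory, its derivative in $z$ at $(0,\tilde u)$ is an isomorphism. Since $z_\eta$
depends continuously on $\eta$, the analytic implicit function theorem shows that
it depends analytically on $\eta$ near $0$. Thus $z_\eta(x,\tau)=u_0(x+\tau\eta)$
is analytic in $\eta$ near $0$, for every $x$.
\end{proof}

\subsection{The Bach Flow and the Weyl Energy}

We use the convention $Ric_{ij}=g^{kl}R_{ikjl}$. The Cotton and Bach tensors are
\[
C_{ijk}=\nabla_kP_{ij}-\nabla_jP_{ik},\qquad
B_{ij}=\nabla^kC_{ijk}+P^{kl}\Weyl_{ikjl}.
\]

\begin{proof}[Proof of Theorem \ref{weylthm}]
For (1), recall that for $g=e^{2u}\gamma$,
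\begin{equation}\label{confP}
P(g)=P-\nabla^2u+du\otimes du-\tfrac12|du|^2\gamma,\qquad
C(g)_{ijk}=C_{ijk}+\Weyl_{jkil}\nabla^lu,
\end{equation}
where the right sides are computed with $\gamma$. The second derivatives of $u$
in the two terms of $B(g)$ are $e^{-2u}\Weyl_{ikjl}\nabla^k\nabla^lu$ and its
negative. They cancel, so $B$ has conformal order at most one. On $\TT$ only
$\Delta P$ contributes to the symbol, which is multiplication by
$-|\xi|^4/(2(n-2))$. Case (b) applies.

We prove (2) and (3) together. Let $T=-\grad\sE_q$. This is a natural tensor of
order four, defined for all metrics if $q=2$ and where $\Weyl\neq0$ otherwise. It
is divergence free because $\sE_q$ is diffeomorphism invariant. For any metric
$\gamma$ and any function $u$,
\[
\sE_q(e^{2u}\gamma)=\int_Me^{(n-2q)u}\,|\Weyl(\gamma)|^q_\gamma\,dv_\gamma .
\]
Varying $\gamma$ and integrating by parts twice shows that $T(e^{2u}\gamma)$
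involves at most four derivatives of $\gamma$ and two of $u$. Varying $u$ gives
$\tr T=-\frac12(n-2q)|\Weyl|^q$. So by \eqref{Sprime},
\[
\Theta=\tfrac12(n-2q)\,\Delta|\Weyl|^q-\langle Ric,T\rangle .
\]
Since $|\Weyl(g)|_g=e^{-2u}|\Weyl(\gamma)|_\gamma$, this too involves at most
four derivatives of $\gamma$ and two of $u$.

It remains to check the symbol. Let $v\in\TT$ and $\omega=\sigma_2(\Weyl'_h)v$.
The Weyl tensor is affine in the second derivatives of the metric, so
$-\langle\sigma v,v\rangle$ is the Hessian of $|\cdot|^q$ at $\Weyl$ in the
direction $\omega$:
\[
-\langle\sigma v,v\rangle
=q|\Weyl|^{q-2}\Bigl(|\omega|^2+(q-2)\frac{\langle\Weyl,\omega\rangle^2}{|\Weyl|^2}\Bigr)
\geq q\min(1,q-1)\,|\Weyl|^{q-2}|\omega|^2 .
\]
For $q=2$ this is to be read as $2|\omega|^2$. Take an orthonormal frame with
$\xi=e_1$. The symbol of the linearized curvature tensor then has components
$R_{1a1b}=\frac12v_{ab}$, together with those forced by symmetry. Its squared
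norm is $|v|^2$, its Ricci contraction is $\frac12v$, and its scalar contraction
is zero. Therefore
\[
|\omega|^2=|v|^2-\frac{4}{n-2}\cdot\frac{|v|^2}{4}=\frac{n-3}{n-2}|v|^2 .
\]
The transverse traceless symbol is thus stable for $n\geq4$, and case (d)
applies.
\end{proof}

\subsection{Flows by the Schouten Tensor}

We close with two examples in dimension $n\geq3$ for which $Y\neq0$. First let
$T=-2P$ and $Y=\grad_gu$. By \eqref{confP}, the Hessian of $u$ cancels in
$T-\Lie{Y}{g}$. The transverse traceless symbol is $-|\xi|^2/(n-2)$, so case (b)
recovers the theorem of \cite{CM}.

Next let $T=\Delta P$ and $Y=\frac12\grad\tr P$. The transverse traceless symbol
is the same as for $B$, and $\sigma(\TT)=\TT$. Commuting derivatives in the
definition of $B$ gives
\[
(T-\Lie{Y}{g})_{ij}=B_{ij}+nP_{ik}P^k{}_j-|P|^2g_{ij}-2P^{kl}\Weyl_{ikjl}.
\]
By \eqref{confP}, the conformal order is at most two, and
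$c\equiv-2P(\xi,\xi)h$ modulo $N\oplus\TT$. Hence $\nu=-P(\xi,\xi)$. By case (c),
the flow $\partial_tg=\Delta P$ has a unique smooth short-time solution whenever
the Schouten tensor of $h$ is positive definite. This flow lies on the boundary
of the parameter range treated in \cite{Bour,BH15}, and here it is the curvature
of the initial metric that supplies the diffusion in the conformal direction.

\begin{thebibliography}{BGIM22}

\bibitem[Ang90]{Ang} S.~Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy.
Soc. Edinburgh Sect. A \textbf{115} (1990), 91--107.

\bibitem[BGIM22]{BGIM} E.~Bahuaud, C.~Guenther, J.~Isenberg, and R.~Mazzeo,
\emph{Wellposedness of nonlinear flows on manifolds of bounded geometry},
arXiv:2210.15886.

\bibitem[BH11]{BH11} E.~Bahuaud and D.~Helliwell, \emph{Short-time existence for
some higher-order geometric flows}, Comm. Partial Differential Equations
\textbf{36} (2011), 2189--2207; arXiv:1010.4287.

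\bibitem[BH15]{BH15} E.~Bahuaud and D.~Helliwell, \emph{Uniqueness for some
higher-order geometric flows}, Bull. Lond. Math. Soc. \textbf{47} (2015),
980--995; arXiv:1407.4406.

\bibitem[Bou10]{Bour} V.~Bour, \emph{Fourth order curvature flows and geometric
applications}, arXiv:1012.0342.

\bibitem[CLQ21]{CLQ} J.~Chen, P.~Lu, and J.~Qing, \emph{Conformal Bach flow},
arXiv:2104.08968.

\bibitem[CM26]{CM} G.~Catino and C.~Mantegazza, \emph{Short-time existence for
the Schouten flow}, arXiv:2609.06503.

\bibitem[DeT83]{DeT} D.~DeTurck, \emph{Deforming metrics in the direction of
their Ricci tensors}, J. Differential Geom. \textbf{18} (1983), 157--162.

\bibitem[DSS08]{DSS} R.~Denk, J.~Saal, and J.~Seiler, \emph{Bounded
$H_\infty$-calculus for pseudodifferential Douglis--Nirenberg systems of mild
regularity}, arXiv:0801.3748.

\bibitem[FG12]{FG} C.~Fefferman and C.~R. Graham, \emph{The ambient metric},
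Annals of Mathematics Studies, vol. 178, Princeton University Press, 2012.

\bibitem[GH05]{GH} C.~R. Graham and K.~Hirachi, \emph{The ambient obstruction
tensor and $Q$-curvature}, AdS/CFT correspondence: Einstein metrics and their
conformal boundaries, Eur. Math. Soc., 2005, pp.~59--71.

\bibitem[Ham82a]{HamNM} R.~Hamilton, \emph{The inverse function theorem of Nash
and Moser}, Bull. Amer. Math. Soc. (N.S.) \textbf{7} (1982), 65--222.

\bibitem[Ham82b]{Ham3} R.~Hamilton, \emph{Three-manifolds with positive Ricci
curvature}, J. Differential Geom. \textbf{17} (1982), 255--306.

\bibitem[Kot15]{Kot} B.~Kotschwar, \emph{An energy approach to uniqueness for
higher-order geometric flows}, arXiv:1501.00213.

\bibitem[Koz96]{Koz} A.~Kozhevnikov, \emph{Asymptotics of the spectrum of
Douglis--Nirenberg elliptic operators on a compact manifold}, Math. Nachr.
\textbf{182} (1996), 261--293.

\bibitem[Tay81]{Tay} M.~Taylor, \emph{Pseudodifferential operators}, Princeton
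University Press, 1981.

\bibitem[VK72]{VK} A.~I. Vol'pert and S.~I. Khudyaev, \emph{On the Cauchy problem
for composite systems of nonlinear differential equations}, Math. USSR-Sb.
\textbf{16} (1972), 517--544.

\end{thebibliography}

\end{document}
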